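# Twisting Yetter–Drinfeld modules with one commutation rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Hopf algebra and its cocycle deformation have equivalent braided categories of Yetter–Drinfeld modules. We give a short elementary proof of this theorem, with the explicit functor of Chen and Zhang, over any commutative ring. The old and new actions satisfy a commutation rule in an associative algebra, and the axioms for the new action follow from this rule. The proof uses no antipode, monoidal centre, Hopf bimodule structure theorem, or flatness assumption.

## 1. The theorem

Let $k$ be a commutative ring and $H$ a $k$-bialgebra with product $\mu$. We write $\Delta h=h_1\otimes h_2$, and $\rho(m)=m_0\otimes m_1$ for a right coaction. Convolution is denoted by $*$ and composition of maps by juxtaposition.

A *Yetter–Drinfeld module* is a left $H$-module and right $H$-comodule $M$ such that
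$$
h_1\cdot m_0\otimes h_2m_1=(h_2\cdot m)_0\otimes (h_2\cdot m)_1h_1. \tag{1}
$$
These modules and their linear, colinear maps form a monoidal category ${}_H\mathcal{YD}^H$ with unit $k$, where
$$
h\cdot(m\otimes n)=h_1\cdot m\otimes h_2\cdot n,\qquad
\rho(m\otimes n)=m_0\otimes n_0\otimes n_1m_1 .
$$
Its braiding is $\Phi(m\otimes n)=n_0\otimes n_1\cdot m$. This map is invertible when $H$ is a Hopf algebra. For a general bialgebra we use the word "braiding" without requiring invertibility.

A *2-cocycle* is a convolution invertible form $\sigma:H\otimes H\to k$ with $\sigma(h,1)=\sigma(1,h)=\varepsilon(h)$ and
$$
\sigma(f_1,g_1)\,\sigma(f_2g_2,h)=\sigma(g_1,h_1)\,\sigma(f,g_2h_2). \tag{2}
$$
Throughout, $\tau=\sigma^{-1}$. It satisfies the same normalization. Doi's deformation $H^\sigma$ is the coalgebra $H$ with the product $\sigma*\mu*\tau$, which we write $g\bullet h$. It is a bialgebra, and it has a bijective antipode if $H$ does [D].

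**Theorem.** *For $M\in{}_H\mathcal{YD}^H$, let $M^\sigma$ be the comodule $M$ with the operation*
$$
h\rightharpoonup m=(h_2\cdot m_0)_0\;\sigma\big((h_2\cdot m_0)_1,h_1\big)\,\tau(h_3,m_1). \tag{3}
$$
*Then $M^\sigma\in{}_{H^\sigma}\mathcal{YD}^{H^\sigma}$. The functor $M\mapsto M^\sigma$, which is the identity on maps, together with*
$$
\eta:M^\sigma\otimes N^\sigma\to(M\otimes N)^\sigma,\qquad
\eta(m\otimes n)=m_0\otimes n_0\,\tau(n_1,m_1), \tag{4}
$$
*is an isomorphism of braided monoidal categories ${}_H\mathcal{YD}^H\to{}_{H^\sigma}\mathcal{YD}^{H^\sigma}$. Its inverse is twisting by $\tau$.*

For Hopf algebras with bijective antipode, this is the main theorem of Chen and Zhang [CZ, Theorem 2.3], with the same functor and monoidal structure.

## 2. Earlier proofs and what is new

The theorem is known, and there are four established approaches to it.

* **Hopf bimodules.** The result is originally due, over a field, to Majid and Oeckl [MO, Theorem 2.7]. They twist Hopf bimodules and then use the equivalence between Hopf bimodules and Yetter–Drinfeld modules.
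* **Direct calculation.** Chen and Zhang [CZ] expand (3). Their proof of the module axiom is a chain of eight equalities using three forms of the cocycle identity, and they leave monoidality to the reader. Škoda and Stojić [SS, §2] write out the full calculation for the dual theorem, for bialgebras, using four forms of that identity.
* **Cogroupoids.** Bichon [B, Theorems 6.1 and 6.3] obtains a monoidal equivalence from any connected cogroupoid over a field, using cotensor products and antipodes. This covers more than cocycle deformations.
* **The centre.** The category ${}_H\mathcal{YD}^H$ is the weak centre of the comodule category, and centres are invariant under monoidal equivalence. See [S2], and [K, Chapter XIII] and [SS, §2] for the version with modules.

The centre argument is the shortest to state, because the work lies in the two results it quotes. Written out, it must show that:

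1. $\eta$ makes the two comodule categories monoidally equivalent;
2. a Yetter–Drinfeld action gives a half-braiding, compatibly with tensor products;
3. half-braidings and their tensor products can be transported along a monoidal equivalence;
4. every half-braiding comes from a unique map $H\otimes M\to M$, and this map is an action satisfying (1);
5. the resulting action of $H^\sigma$ is (3).

**What is new here is the proof.** We keep item 1, which takes a few lines, and replace items 2–5 by the identity
$$
h_1\cdot m_0\otimes h_2\circ m_1=(h_2\rightharpoonup m)_0\otimes(h_2\rightharpoonup m)_1\circ h_1,
$$
where $\circ$ is the half-twisted product $\mu*\tau$. This is (1) with the old action on the left and the new action on the right. It has a one-line proof. The Yetter–Drinfeld condition, the module axiom and the linearity of $\eta$ then each follow from one short calculation. The cocycle identity is used only to say that $\circ$ is associative, or equivalently that (5) below holds. We quote nothing beyond the facts in Section 1 that are needed to state the theorem.

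The idea is visible for a group algebra. If $m$ has degree $x$, then $g\cdot m$ has degree $y=gxg^{-1}$, and (3) multiplies it by $\sigma(y,g)\tau(g,x)$. This is the scalar produced by conjugating $x$ by $g$ in the twisted group algebra. Conjugation is an action, so there is no cocycle calculation to do.

The ingredients are classical. The algebra $(H,\circ)$ is the usual cleft Galois object. The commutation rule is modelled on the relation that characterizes the Miyashita–Ulbrich action [DT]. Galois objects were related to Yetter–Drinfeld modules in [S1] and [B]. The factorization of (3) in (8) below is the analogue of Drinfeld's formula $F_{21}RF^{-1}$ for a twisted $R$-matrix.

## 3. Proof of the theorem

### Step 1. The half-twisted product

Put
$$
g\circ h=g_1h_1\,\tau(g_2,h_2)=\tau(g_1,h_1)\,g_2\bullet h_2 .
$$
Taking convolution inverses of both sides of (2) gives
$$
\tau(f\circ g,h)=\tau(f,g\circ h). \tag{5}
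$$
The definitions give $\varepsilon(g\circ h)=\tau(g,h)$ and
$$
\Delta(g\circ h)=g_1h_1\otimes g_2\circ h_2=g_1\circ h_1\otimes g_2\bullet h_2. \tag{6}
$$
The product $\circ$ has unit $1$. It is associative, since (6) and (5) give
$$
(f\circ g)\circ h=f_1g_1h_1\,\tau(f_2\circ g_2,h_2)=f_1g_1h_1\,\tau(f_2,g_2\circ h_2)=f\circ(g\circ h).
$$
By the first equality in (6), for any $H$-module $M$ the formula
$$
g\circ(m\otimes a)\circ h=g_1\cdot m\otimes g_2\circ a\circ h
$$
therefore makes $M\otimes H$ a bimodule over $(H,\circ)$.

### Step 2. The commutation rule and the Yetter–Drinfeld condition

Let $M\in{}_H\mathcal{YD}^H$. We compute in the convolution algebra $\operatorname{Hom}(H,\operatorname{End}M)$ and its bimodule $\operatorname{Hom}(H,\operatorname{Hom}(M,M\otimes H))$. Here endomorphisms of $M$ act on $M\otimes H$ through the first factor.

For a linear map $b$ from $H\otimes H$ to $k$ or to $H$, set
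$$
L_b(h)m=m_0\otimes b(h,m_1),\qquad R_b(h)m=m_0\otimes b(m_1,h).
$$
If at least one of $b,c$ is scalar-valued, coassociativity of $\rho$ gives
$$
L_b*L_c=L_{b*c},\qquad R_b*R_c=R_{b*c}. \tag{7}
$$
Also $L_{\varepsilon\otimes\varepsilon}=R_{\varepsilon\otimes\varepsilon}$ is the convolution unit, so $L_\tau=L_\sigma^{-1}$ and $R_\tau=R_\sigma^{-1}$.

Write $\pi(h)m=h\cdot m$ and $\pi'(h)m=h\rightharpoonup m$. Condition (1) and definition (3) read
$$
\pi*L_\mu=R_\mu*\pi,\qquad \pi'=R_\sigma*\pi*L_\tau . \tag{8}
$$
Hence
$$
\pi*L_{\mu*\tau}=R_\mu*\pi*L_\tau=R_{\mu*\tau}*\pi'. \tag{9}
$$
It follows that
$$
\pi'*L_{\sigma*\mu*\tau}=R_\sigma*\pi*L_{\mu*\tau}=R_{\sigma*\mu*\tau}*\pi',
$$
which is condition (1) for $\rightharpoonup$ and $H^\sigma$.

In the bimodule $M\otimes H$ of Step 1, equation (9) is the commutation rule
$$
\boxed{\,h\circ\rho(m)=\rho(h_2\rightharpoonup m)\circ h_1\,} \tag{$\star$}
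$$
To cancel factors on the right of such expressions, we will use
$$
(\mathrm{id}\otimes\varepsilon)\big(\rho(m)\circ a\big)=m_0\,\tau(m_1,a)=R_\tau(a)m. \tag{10}
$$

### Step 3. The module axiom

Use $(\star)$ to move $g\circ h$ past $\rho(m)$, either all at once or one factor at a time. By (6), the two results are
$$
\rho\big((g_2\bullet h_2)\rightharpoonup m\big)\circ g_1\circ h_1
\;=\;g\circ h\circ\rho(m)\;=\;
\rho\big(g_2\rightharpoonup(h_2\rightharpoonup m)\big)\circ g_1\circ h_1 .
$$
Applying (10), we get
$$
R_\tau(g_1\circ h_1)\,\pi'(g_2\bullet h_2)=R_\tau(g_1\circ h_1)\,\pi'(g_2)\pi'(h_2).
$$
The common left factor $g\otimes h\mapsto R_\tau(g_1h_1)\tau(g_2,h_2)$ has convolution inverse $g\otimes h\mapsto\sigma(g_1,h_1)R_\sigma(g_2h_2)$. Cancelling it gives $\pi'(g\bullet h)=\pi'(g)\pi'(h)$. Normalization gives $\pi'(1)=\mathrm{id}$.

Thus $M^\sigma\in{}_{H^\sigma}\mathcal{YD}^{H^\sigma}$. A linear, colinear map commutes with $R_\sigma$, $\pi$ and $L_\tau$, hence with $\pi'$. So $M\mapsto M^\sigma$ is a functor.

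### Step 4. Tensor products

The map $\eta$ is natural, and replacing $\tau$ by $\sigma$ in (4) gives its inverse. The two formulas for $\circ$ give
$$
\rho\eta(m\otimes n)=m_0\otimes n_0\otimes n_1\circ m_1=\eta(m_0\otimes n_0)\otimes n_1\bullet m_1, \tag{11}
$$
so $\eta$ is colinear.

By (11), the two composites $M^\sigma\otimes N^\sigma\otimes P^\sigma\to(M\otimes N\otimes P)^\sigma$ built from $\eta$ send $m\otimes n\otimes p$ to
$$
m_0\otimes n_0\otimes p_0\,\tau(p_1,n_1\circ m_1)
\quad\text{and}\quad
m_0\otimes n_0\otimes p_0\,\tau(p_1\circ n_1,m_1).
$$
These agree by (5). By normalization, $k^\sigma=k$, and $\eta$ is the identity when either factor is $k$.

For linearity, write (11) as $\rho\eta(m\otimes n)=m_0\otimes(\rho(n)\circ m_1)$. Apply $(\star)$ to $M\otimes N$, then to $N$, then to $M$:
$$
\begin{aligned}
\rho\big(h_2\rightharpoonup\eta(m\otimes n)\big)\circ h_1
&=h_1\cdot m_0\otimes\big(h_2\circ\rho(n)\circ m_1\big)\\
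&=h_1\cdot m_0\otimes\big(\rho(h_3\rightharpoonup n)\circ h_2\circ m_1\big)\\
&=(h_2\rightharpoonup m)_0\otimes\big(\rho(h_3\rightharpoonup n)\circ(h_2\rightharpoonup m)_1\circ h_1\big)\\
&=\rho\eta\big((h_2\rightharpoonup m)\otimes(h_3\rightharpoonup n)\big)\circ h_1 .
\end{aligned}
$$
Apply (10) for $M\otimes N$ and cancel the convolution invertible factor $R_\tau$. This leaves
$$
h\rightharpoonup\eta(m\otimes n)=\eta\big((h_1\rightharpoonup m)\otimes(h_2\rightharpoonup n)\big).
$$
So the functor is monoidal.

### Step 5. The braiding and the inverse

Let $\Phi'$ be the braiding over $H^\sigma$. By the definitions and (8),
$$
\Phi\,\eta_{M,N}(m\otimes n)=n_0\otimes(\pi*L_\tau)(n_1)m
=n_0\otimes(R_\tau*\pi')(n_1)m=\eta_{N,M}\,\Phi'(m\otimes n).
$$
So the functor is braided.

Finally, since $g\circ h=\tau(g_1,h_1)\,g_2\bullet h_2$, equation (5) says that $\tau$ is a 2-cocycle on $H^\sigma$. Clearly $(H^\sigma)^\tau=H$. Everything above therefore applies to $(H^\sigma,\tau)$ and gives a braided monoidal functor in the opposite direction. It sends $\pi'$ to $R_\tau*\pi'*L_\sigma=\pi$, and its monoidal structure is given by the formula for $\eta^{-1}$. The same holds with $\sigma$ and $\tau$ exchanged. Both composites are thus the identity monoidal functor. $\qquad\blacksquare$

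## 4. The Brauer group isomorphisms

We also recover Corollaries 2.4 and 2.5 of [CZ]. The isomorphism of equivariant Brauer groups is due to Carnovale [C].

If $r$ is a coquasitriangular structure on $H$, let $\mathcal M^H_r$ be the full braided subcategory of ${}_H\mathcal{YD}^H$ on which $h\cdot m=m_0\,r(h,m_1)$. Put $\sigma_{21}(g,h)=\sigma(h,g)$. The twisted coquasitriangular structure on $H^\sigma$ is $r^\sigma=\sigma_{21}*r*\tau$.

**Corollary.** *Let $H$ be a Hopf algebra with bijective antipode. Then $[B]\mapsto[B^\sigma]$ is an isomorphism*
$$
\mathrm{BQ}(k,H)\cong\mathrm{BQ}(k,H^\sigma),
$$
*where $B^\sigma$ has product $a\otimes b\mapsto a_0b_0\,\tau(b_1,a_1)$. If $(H,r)$ is coquasitriangular, twisting restricts to a braided isomorphism $\mathcal M^H_r\cong\mathcal M^{H^\sigma}_{r^\sigma}$, and*
$$
\mathrm{BC}(k,H,r)\cong\mathrm{BC}(k,H^\sigma,r^\sigma).
$$

*Proof.* The subcategory $\mathcal M^H_r$ is defined by $\pi=L_r$. Since $R_\sigma=L_{\sigma_{21}}$, equations (7) and (8) show that $\pi=L_r$ if and only if $\pi'=L_{r^\sigma}$. This proves the statement about subcategories.

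The groups $\mathrm{BQ}(k,H)$ and $\mathrm{BC}(k,H,r)$ are the Brauer groups of the braided categories ${}_H\mathcal{YD}^H$ and $\mathcal M^H_r$. As in [CZ], we use the general fact that a braided monoidal equivalence induces an isomorphism of Brauer groups by transporting algebras [VZ]. The transported product on $B^\sigma$ is the product of $B$ composed with $\eta$, which is the stated formula. $\qquad\blacksquare$
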